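# Edit Distance Below the Landau–Vishkin Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edit distance $k$ of two strings of total length $n$ can be computed in $O(n+k^2)$ time by the algorithms of Myers (1986) and of Landau and Vishkin (1988). Tabulation improves on this only when $k$ is within a polylogarithmic factor of $n$. We give a deterministic word-RAM algorithm with running time
$$O\left(n+\frac{k^2(\log\log k)^2}{\log k}\right)$$
over any integer alphabet of polynomial size. This improves the classical bound whenever that bound is superlinear. The same result holds for the longest common subsequence. We cover the strings by overlapping segments and tabulate paths with many edits inside pairs of segments, in the spirit of Bille's tabulation for packed string matching.

## 1 Introduction

The *edit distance* of strings $A$ and $B$ is the least number of insertions, deletions, and substitutions that turn $A$ into $B$. The *LCS distance* allows only insertions and deletions, and it determines the length of a longest common subsequence. Let $n=|A|+|B|$, and let $k$ be the distance. Building on work of Ukkonen [22], Myers [19] and Landau and Vishkin [17] showed how to compute these distances in $O(n+k^2)$ time.

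Under the Orthogonal Vectors Hypothesis, no algorithm takes $O(n+k^{2-\varepsilon})$ time, even for $k=\Theta(n^\kappa)$ with any fixed $1/2<\kappa\le 1$ (see [2, 12]). This leaves room for logarithmic savings. Masek and Paterson [18] obtained such savings for the $O(n^2)$ dynamic program in 1980. To our knowledge, it has remained open whether the $k^2$ term admits any saving in general. For $k=n^{3/4}$, for example, no $o(k^2)$ bound was known. We show that a factor of almost $\log k$ can be saved.

### 1.1 Setup and Results

Our model is the word RAM with $\Theta(\log n)$-bit words and constant-time arithmetic, including multiplication and division. Characters are integers bounded by $n^{O(1)}$.

**Theorem 1.** *The edit distance $k$ of two strings of total length $n$ can be computed deterministically in time and space*
$$O\left(n+\frac{k^2(\log\log k)^2}{\log k}\right).$$
*The same holds for the LCS distance.*

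For constant $k$ the bound is read as $O(n)$. It is $o(n+k^2)$ whenever $k=\omega(\sqrt n)$. It also extends the range of linear time from $k=O(\sqrt n)$ to $k=O(\sqrt{n\log n}/\log\log n)$. The result is purely asymptotic, and our constants are far too large for practical use.

### 1.2 Techniques

Our use of tabulation is in the spirit of Bille's simulation of the Knuth–Morris–Pratt automaton on packed strings [3]. He covers the automaton by overlapping segments, so that a run stays in one segment for many steps. The *light* paths inside a segment have short descriptions and are tabulated. The remaining *heavy* transitions are shown to be few.

We apply tabulation to the Landau–Vishkin algorithm, which computes $k$ waves of $O(k)$ positions each. Two obstacles arise. Neighboring positions in a wave can lie far apart in the strings, so a small block of the computation may depend on many unrelated substrings. Moreover, a single step can match arbitrarily many characters, so even one short path need not have a short description.

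We handle the first obstacle by reducing the computation to *jumps*. A jump follows a single source through $x=\Theta(\log k/\log\log k)$ edits. The outcomes of jumps form a totally monotone matrix, so $O(k)$ of them advance a wave by $x$ edits.

For the second obstacle, we reduce to repetitive strings and classify jumps by length. A short jump is described, relative to $A$, by $O(x\log\log k)$ bits, and we tabulate all descriptions. A long jump lies within one of few pairs of overlapping segments. It is light if it crosses little aperiodic material, and we show that light jumps fall into few classes that behave alike. The other jumps are heavy. They start on only a small fraction of the diagonals, and we tabulate those diagonals in full.

### 1.3 Related Work

Masek and Paterson's algorithm takes $O(n^2/\log^2 n)$ time on the word RAM for constant alphabets. Extensions to general alphabets lose factors of $\log\log n$ [5, 13]. Restricted to a band of $O(k)$ diagonals, the method gives $O(n+nk/\log^2 n)$, which beats $O(n+k^2)$ only for $k=\omega(n/\log^2 n)$. Bille [4] accelerated the Landau–Vishkin recurrence for approximate pattern matching by packing several entries into a word. With logarithmic words, this gains only for patterns of length $2^{o(\sqrt{\log n})}$.

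Our structural tools come from Cassis, Kociumaka, and Wellnitz [7]. They use the fact, also observed in [16], that two disjoint cheap alignments force a string to be repetitive. They split an instance where cheap alignments must meet, and they decompose repetitive strings into phrases of which few are new. Section 3 and the splitting in Section 5 are variants of their arguments. We prove the versions that we need.

Several other ingredients are also known. Matrix searching [1] has been applied to distance matrices of alignment graphs, for instance in [7, 10]. The distinction between periodic stretches and breaks goes back to Cole and Hariharan [8]. Grabowski [13] separates frequent from rare matches, and Myers [20] enumerates edit neighborhoods. Bille and Gørtz [6] use tables specialized to the input for regular expression matching. The new part of this paper is the reduction to jumps together with their tabulation at all lengths.

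### 1.4 Outline

Section 2 recalls the Landau–Vishkin algorithm and reduces it to jumps. Section 3 constructs the segments, and Section 4 tabulates the jumps. Section 5 gives the algorithm for arbitrary strings. Section 6 lists open problems.

## 2 The Landau–Vishkin Algorithm and Jumps

If a new separator symbol is inserted after every character of $A$ and $B$, the LCS distance of the new strings is exactly twice the edit distance of the old ones [21]. Hence, from now on, *distance* means LCS distance.

Until the last paragraph of Section 5, $k$ is a threshold with $\sqrt n\le k\le 2n$ that exceeds a suitable constant. The task is to compute the distance or report that it exceeds $k$. Set
$$\lambda=\lceil\log_2 k\rceil,\qquad L=4\lambda^{100},$$
and let $x$ be the largest even integer with $L^{9x}\le k^{1/4}$. Then $2\le x\le\lambda$ and $x=\Theta(\log k/\log\log k)$.

We use the following deterministic tools.

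- Since characters are bounded by $k^{O(1)}$, the suffix and LCP arrays of a string of length $N$ take $O(N+k)$ time to build [15]. After such preprocessing, longest common prefixes and suffixes of substrings take constant time. We call these *extension queries*.
- A static dictionary on $r\le k^{O(1)}$ keys of $O(\lambda)$ bits can be built in $O((r+k)\lambda)$ time and has constant lookup time [14].
- For keys in a range of size $b^{O(1)}$, a trie of degree $b$ has constant depth. Lookups take $O(1)$ time and insertions take $O(b)$ time. A step function with $r$ steps on such a range can likewise be stored in $O(rb)$ time, by expanding only the nodes whose ranges contain a step boundary.

### 2.1 Waves

Strings are indexed from $0$, and $S[i,j)$ denotes $S[i]\cdots S[j-1]$. When two strings are aligned, we pad the first with infinitely many copies of a new symbol $\#_1$ and the second with another new symbol $\#_2$.

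The *alignment graph* has a vertex $(i,j)$ for every row $i\ge0$ and column $j\ge0$. Edges of cost $1$, called *moves*, lead from $(i,j)$ to $(i+1,j)$ and to $(i,j+1)$. If $A[i]=B[j]$, an edge of cost $0$ leads to $(i+1,j+1)$. The distance of $A$ and $B$ is the distance from $(0,0)$ to $(|A|,|B|)$.

The vertex $(i,j)$ lies on *diagonal* $j-i$. A *slide* follows edges of cost $0$ for as long as possible. A *greedy path* starts with a slide and slides again after each move, so it is determined by its source and its sequence of moves.

Let $u$ lie on diagonal $c$, and let $|d-c|\le e$ and $d-c\equiv e\pmod 2$. Define $\mathrm{far}_e(u,d)$ as the furthest vertex of diagonal $d$ within distance $e$ of $u$. For fixed $e$, these vertices form *wave $e$* of $u$. The following facts are standard [17, 19, 22].

- **(F1)** Every vertex of diagonal $d$ that is reachable from $u$ and not beyond $\mathrm{far}_e(u,d)$ is within distance $e$ of $u$.
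- **(F2)** The vertex $\mathrm{far}_e(u,d)$ is the end of a greedy path with $e$ moves. Wave $e+1$ can be computed from wave $e$ with $O(e+1)$ extension queries. Thus waves $0,\dots,e$, with pointers describing their greedy paths, take $O(e^2+1)$ time.
- **(F3)** Advancing $u$ along its diagonal never moves $\mathrm{far}_e(u,d)$ backwards. Moreover, $\mathrm{far}_{e+2}(u,d)$ is strictly beyond $\mathrm{far}_e(u,d)$.

### 2.2 Advancing a Wave by Jumps

For an even *shift* $s$ with $|s|\le x$, define the following query.

> $\mathrm{Jump}(i,j,s)$: Return the largest $t$ such that $A[i,i+t)$ and $B[j,j+t+s)$ have distance at most $x$.

Thus $\mathrm{far}_x((i,j),j-i+s)$ lies in row $i+\mathrm{Jump}(i,j,s)$. By (F2), a jump can be computed *directly* in $O(x^2)$ time. By (F1), for $T\ge x$ the value $\min(\mathrm{Jump}(i,j,s),T)$ depends only on $A[i,i+T)$ and $B[j,j+T+s)$.

**Lemma 1.** *Let $e$ be even. Given wave $e$ of $(0,0)$, we can compute wave $e+x$ with $O(e+x)$ jumps from vertices of wave $e$ and $O(e+x)$ additional time. For each new vertex we also obtain a jump that reaches it.*

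*Proof.* Let $u_c$ be the vertex of wave $e$ on diagonal $c$. For even $c,d$ with $|c|\le e$ and $|d|\le e+x$, set
$$M[d,c]=\begin{cases}\text{the row of }\mathrm{far}_x(u_c,d)&\text{if }|c-d|\le x,\\ -|c-d|&\text{otherwise.}\end{cases}$$
Call entries of the first kind *proper*. Splitting a path after $e$ moves and applying (F3) shows that wave $e+x$ meets diagonal $d$ in row $\max_c M[d,c]$. The algorithm of Aggarwal et al. [1] finds all these maxima from $O(e+x)$ entries, provided that for all $c<c'$ and $d<d'$,
$$M[d,c]<M[d,c']\quad\Longrightarrow\quad M[d',c]<M[d',c'].\tag{1}$$

Assume the left side of (1). If $M[d,c']$ is not proper, then $|c-d|>|c'-d|>x$, so $d>(c+c')/2$. Hence $|c-d'|>\max(x,|c'-d'|)$, and (1) holds. If $M[d,c']$ is proper and $M[d',c]$ is not, then $c<d'-x$ and $c<c'<d'+x$, and (1) holds again. Otherwise $d'-x\le c<c'\le d+x$, and all four entries are proper.

In this case take paths of cost $x$, namely $\pi$ from $u_c$ to $\mathrm{far}_x(u_c,d')$ and $\pi'$ from $u_{c'}$ to $\mathrm{far}_x(u_{c'},d)$. Extend each path indefinitely, backwards along its first diagonal and forwards along its last. The extended paths change order, so by planarity they share a grid point $y$.

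If $y$ is beyond the end of $\pi'$, it lies on diagonal $d$ and is not beyond the end of $\pi$. Then $M[d,c]>M[d,c']$, a contradiction. If $y$ is beyond the end of $\pi$, the symmetric argument gives the right side of (1).

Otherwise, let $g$ and $g'$ be the numbers of moves of $\pi$ and $\pi'$ before $y$. They have equal parity and are not both zero. Suppose that $g\le g'$. Then $y$ lies on $\pi'$ itself, and $u_c$ reaches $y$ or a later vertex of its diagonal at cost $g$. By (F3), $M[d,c]\ge M[d,c']$, a contradiction. Hence $g'\le g-2$. By the symmetric argument, $u_{c'}$ gets at least as far as $\pi$ on diagonal $d'$ at cost at most $x-2$. By (F3) it gets strictly further at cost $x$. ∎

## 3 Segments of Repetitive Strings

We use the next lemma twice: to bound the heavy jumps, and to reduce arbitrary strings to repetitive ones.

**Lemma 2.** *Suppose that two vertex-disjoint paths, each of cost at most $e$, run from row $a$ to row $b$ within the same $W+1$ consecutive diagonals. Then $A[a,b)$ can be cut into at most $2W+2e$ single characters and at most $2e+1$ pieces, where each piece also occurs in $A$ between $1$ and $W$ positions earlier. The same holds for columns and $B$.*

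*Proof.* Assume $b-a>W$, since otherwise single characters suffice. Let the diagonals be $d,\dots,d+W$. Both paths cross the columns from $a+d+W$ to $b+d$. As they do not meet, one of them, $\pi$, is below the other throughout these columns. There $\pi$ covers at least the rows from $a+W$ to $b-W$.

The moves of the two paths split these columns into at most $2e+1$ ranges in which both paths use only edges of cost $0$. In each range they match the same substring of $B$ with two substrings of $A$. The one used by $\pi$ starts between $1$ and $W$ positions later, and we make it a piece. Every other character of $A$ that $\pi$ passes in these columns corresponds to a vertical move of $\pi$ or a horizontal move of the other path. There are at most $2e$ such characters. ∎

A *local parse* of a string cuts it into *phrases*. Each phrase is a single character or also occurs $\delta$ positions earlier, for a given *offset* $1\le\delta\le4k$. A string is *repetitive* if it is given with a local parse of $O(k)$ phrases. Padding adds two phrases.

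In the rest of this section and in Section 4, $A$ and $B$ are repetitive and have total length $N\le k^2$. All jump sources $(i,j)$ satisfy $i\le|A|+k$ and $|i-j|\le k$.

A *level* is given by an integer $q\ge\lambda$ with $4q^{100}\le|A|+x$. Its parameters are
$$P=q^{10},\qquad m=q^{100},\qquad \ell=5mq.$$
A *segment* is a substring of length $\ell$ of a padded string, represented by its position. We start a segment about every $m$ positions, so consecutive segments overlap almost entirely.

**Lemma 3.** *For each level we can compute, in $O(k^2q^2/m+k\lambda)$ time, a list of $O(k^2q/m)$ pairs of segments with the following property. Given a source $(i,j)$, we can find in constant time a listed pair $(U,V)$ and integers $0\le i',j'<2m$ such that $U$ occurs in $A$ at $i-i'$ and $V$ occurs in $B$ at $j-j'$.*

*Proof.* In each string we choose *cuts* from left to right, at distances in $[m,2m)$, until all sources are covered. A segment starts at every cut. A cut is either *fresh* and gets a new label, or it is a *copy* of an earlier cut with an equal segment and inherits its label. The first cut is $0$ and is fresh. Given the last cut $z$, we apply one of two rules.

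1. If $[z-2m,z+3m+\ell)$ is not inside one phrase, add the fresh cut $z+m$.
2. Otherwise, let $\delta$ be the offset of that phrase, and let $\delta'$ be its least multiple with $\delta'\ge3m$. Let $z'$ be the first cut at or after $z+m-\delta'$. Add $z'+\delta'$ as a copy of $z'$. If $z'+\delta'\ge z+2m$, also add the fresh cut $z+m$.

In rule 2 we have $\delta'-\delta<3m$. Hence every character of the phrase from position $z+m$ on equals the character $\delta'$ positions earlier. Also $z'+\delta'\in[z+m,z+3m)$. So the copy is valid, and the distances between cuts stay in $[m,2m)$.

Rule 1 is applied $O(q)$ times per phrase. If rule 2 is applied twice in a row, then in the second application $z-\delta'$ is a cut and $z'$ is its successor, so no fresh cut is added. Hence there are $O(kq)$ fresh cuts.

A source $(i,j)$ is mapped to the last cut $z_A\le i$ of $A$ and the last cut $z_B\le j$ of $B$. If $m>k$, we list the labels of all pairs of cuts within distance $3m$. There are $O(k^2/m)$ such pairs.

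If $m\le k$, we pair each fresh cut with all cuts of the other string within distance $7k$. This gives $O(kq\cdot k/m)$ pairs. To see that they suffice, let $f_A$ and $f_B$ be the fresh cuts with the labels of $z_A$ and $z_B$. Assume by symmetry that $f_B\le f_A$. Then $z_B\ge z_A-3k\ge f_A-3k$. The chain of copies from $z_B$ back to $f_B$ has steps of length at most $4k+3m\le7k$. It therefore contains a cut within distance $7k$ of $f_A$, so the pair of labels is listed.

Each of the $O(k^2/m)$ cuts takes $O(\lambda)$ time by binary search. We locate cuts with an array indexed by $\lfloor i/m\rfloor$, and we keep the pairs of labels in a static dictionary. ∎

## 4 Tabulating Jumps

We first treat jumps of length up to $L$. We then show how one level treats lengths between $4m$ and $4mq$, and finally we combine the levels.

### 4.1 Short Jumps

A *window* is a substring of length $2L$ of a padded string. The leftmost occurrence of a window cannot lie inside one phrase, so there are $O(kL)$ distinct windows. Using the suffix array, we name the window at every relevant position in $O(N+k)$ time. The value $\min(\mathrm{Jump}(i,j,s),L)$ depends only on $s$ and the windows $U$ and $V$ that start at $i$ and $j$.

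Call a character *frequent* if it occurs in at least $k/L^4$ distinct windows, and *rare* otherwise. There are $O(L^6)$ frequent characters. The number of pairs $(U,V)$ that share a rare character is
$$O(kL\cdot L\cdot k/L^4)=O(k^2/L^2).$$
We enumerate these pairs from the lists of windows that contain each rare character. We compute their jumps directly and store the results in a static dictionary. This takes $O(k^2\lambda^2/L^2)$ time.

For the other pairs, replace rare characters by $\#_1$ in windows of $A$ and by $\#_2$ in windows of $B$. This does not change which characters of $U$ and $V$ match, and the reduced alphabet has size $O(L^6)$.

For a reduced window $U$ of $A$, let $\mathcal N(U)$ be the set of strings over the reduced alphabet that are within distance $x$ of some prefix of $U$. Such a string is described by a prefix length and at most $x$ operations, each with $O(L^7)$ possibilities. Hence
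$$|\mathcal N(U)|\le(2L+1)L^{8x}\le L^{9x}\le k^{1/4}.$$
Let $Z$ be the longest prefix of the reduced $V$ that belongs to $\mathcal N(U)$. No longer prefix of $V$ is within distance $x$ of a prefix of $U$, so the answer depends only on $(U,Z,s)$. We tabulate all these triples by dynamic programming, in $L^{O(1)}$ time each.

It remains to find $Z$. Sort the reduced windows of $B$ lexicographically. Each member of $\mathcal N(U)$ is a prefix of an interval of these windows. For fixed $U$, the string $Z$ is therefore a step function of the rank of $V$, with $O(k^{1/4})$ steps. We store this function in a trie of degree $\lceil k^{1/4}\rceil$. Over all $U$, the tables and tries take $k^{3/2}L^{O(1)}$ time. This proves the following lemma.

**Lemma 4.** *After $O(N+k^2/\lambda^2)$ preprocessing time, we can compute $\min(\mathrm{Jump}(i,j,s),L)$ in constant time.*

### 4.2 Jumps in Almost Periodic Strings

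Fix a level $q$. A *break* is an occurrence of a substring of length $2P$ that has no period at most $P$. A slide is *long* if it has at least $2P$ edges. Set
$$D=2P(x+1)=O(q^{11}).$$
Together, $x$ moves and $x+1$ slides that are not long have fewer than $D$ edges.

**Lemma 5.** *Let $U$ and $V$ be substrings of segments of $A$ and $B$, each with $O(xP)$ breaks at known positions. Consider jumps in the alignment graph of $U$ and $V$ whose value is promised to be at least $D$. They can be answered online in constant time each, plus $O(q^{80})$ time in total.*

*Proof.* Call a position $y\in[0,|U|]$ a *landmark* if a break starts at $y$ or if $y+2P>|U|$. There are $O(q^{11})$ landmarks. A maximal interval of other positions is a *gap*.

The substrings of length $2P$ at consecutive positions of a gap overlap in $2P-1$ characters. A string of length at least $p+p'-1$ with periods $p$ and $p'$ has period $\gcd(p,p')$ [11]. Hence all these substrings have the same shortest period $p$, which we call the period of the gap. If $y$ is the last position of the gap, then $\alpha=y+2P$ is its *exit*. The period holds from the start of the gap through position $\alpha-1$, and either $\alpha=|U|$ or $U[\alpha]\ne U[\alpha-p]$. The same definitions apply to $V$.

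*Classes of queries.* For rows, write $i\equiv_R i^*$ if $i=i^*$, or if $i,i^*,i+R,i^*+R$ lie in one gap and its period divides $i-i^*$. This implies
$$U[i,i+2P)=U[i^*,i^*+2P)\qquad\text{and}\qquad i+t\equiv_{R-t}i^*+t\quad(0\le t\le R).\tag{2}$$
Define $\equiv_R$ for columns in the same way.

A diagonal is *critical* if it is within $2D$ of $\beta-\alpha$ for some exits $\alpha$ of $U$ and $\beta$ of $V$. Two diagonals are equivalent if they are equal or lie in one interval of noncritical diagonals.

Two queries are in the same *class* if their rows and their columns are related by $\equiv_D$, their diagonals are equivalent, and their shifts are equal. There are $O(q^{22})$ classes of rows, $O(q^{22})$ of columns, and $O(q^{33})$ of diagonals. Hence there are $O(q^{78})$ classes of queries. We store the gaps and the classes of diagonals as step functions in tries of degree $q$. This is well within the time bound, and it gives the class of a query in constant time.

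*Paths from sources of one class.* Let $u$ and $u^*$ be the sources of two queries in one class, on diagonals $c$ and $c^*$. Follow the greedy paths with the same sequence of $x$ moves from both. We claim that their slides are long at the same steps. If there is a long slide, we further claim the following.

- If $c=c^*$, the paths end in the same vertex.
- If $c\ne c^*$, the sequence has one of two types. In the *row type*, the last long slides of both paths end in the same row $\alpha$, an exit of $U$, and both paths end in the same row of $[\alpha,\alpha+D)$. The *column type* is symmetric, with an exit $\beta$ of $V$.

We maintain the invariant that the rows and the columns of the current vertices $v,v^*$ are related by $\equiv_{D-t}$. Here $t<D$ counts the edges since the last long slide, or since the source if there was none. By (2), a move preserves the invariant. Also by (2), the slides from $v$ and $v^*$ are either both long or have the same length. If they are not long, the invariant is again preserved.

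Consider long slides from $v\ne v^*$. One coordinate differs and therefore lies in a gap. So the first $2P$ matched characters have a shortest period $p\le P$. Consequently, both rows lie in one gap of period $p$ with some exit $\alpha$, and both columns lie in one gap of period $p$ with some exit $\beta$. The current diagonals $d,d^*$ are congruent modulo $p$. Each slide continues at least until it reaches row $\alpha$ or column $\beta$. If $c=c^*$, the two slides therefore merge.

If $c\ne c^*$, then $d$ and $d^*$ lie on the same side of $\beta-\alpha$, at distance more than $2D-x\ge D+2P$. Suppose they are smaller; the other case is symmetric. Then both slides stop in row $\alpha$, where the period ends in $U$ but continues in $V$. The new columns $\alpha+d$ and $\alpha+d^*$ are congruent modulo $p$, and both are below $\beta-2P-D$. So they are related by $\equiv_D$, and the invariant is restored. After the last long slide, the two paths follow identical sequences of fewer than $D$ edges. This proves the claims.

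*The best sequence is the same for both sources.* By the promise, the best sequences for $u$ and for $u^*$ contain long slides. It therefore suffices to compare sequences with shift $s$ that contain a long slide. If $c=c^*$, or if two sequences have the same type, their ends are in the same order from $u$ as from $u^*$.

Otherwise one sequence ends in row $\alpha+a$ and the other in column $\beta+b$, with $0\le a,b<D$. From $u$, their order is given by the sign of
$$\bigl(c-(\beta-\alpha)\bigr)+(a-b+s).$$
The first term has absolute value above $2D$, and the second has absolute value below $2D$. The first term has the same sign for $c^*$ and is again above $2D$ in absolute value. So the order is the same from $u^*$.

*The table.* We answer the first query of each class directly and inspect its greedy path. If its last long slide ends in a row that is an exit of $U$, we store the final row. Otherwise we store the final column. For a noncritical source diagonal this identifies the type, since the path cannot visit a vertex $(\alpha,\beta)$ formed by two exits. For a critical diagonal either coordinate is valid.

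Every later query of the class ends on its target diagonal in the stored row or column. We keep the classes in a trie of degree $q$. Each class costs $O(q^2)$ time, for a total of $O(q^{80})$. ∎

### 4.3 Light and Heavy Jumps

**Lemma 6.** *Fix a level $q$. For queries promised to satisfy $\mathrm{Jump}(i,j,s)\ge4m$, we can compute $\min(\mathrm{Jump}(i,j,s),4mq)$ online in constant time each, plus $O(k^2/q^2+k\lambda)$ time in total.*

*Proof.* Lemma 3 maps the query to a pair $(U,V)$. We work in the alignment graph of this pair, where the source satisfies $0\le i,j<2m$. Since $2m+4mq+x<\ell$, the required value is unchanged. We show that each pair costs $O(m/q^3)$ time, apart from constant time per query. Summing over the $O(k^2q/m)$ pairs then gives the lemma.

*Barriers.* The *left barrier* of $U$ is the shortest interval $[a,2m)$ that contains $9xP$ breaks. The *right barrier* is the shortest interval $[2m,b)$ that does so. If a barrier does not exist, set $a=0$ or $b=\ell$, respectively. The *core* of $U$ is $U[a,b)$, and it has at most $18xP+2P$ breaks. Define the barriers and the core $V[a',b')$ of $V$ likewise.

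We find the barriers and the breaks of the cores by scanning outwards from position $2m$. The shortest period of a substring of length $2P$ takes $O(P)$ time to compute. If it is at most $P$, one extension query skips to the next break. The scan thus takes $O(xP^2)$ time. We then apply Lemma 5 to the two cores, at a total cost of $O(q^{80})=O(m/q^3)$.

A jump is *heavy* if its rows cover a barrier of $U$ or its columns cover a barrier of $V$. Otherwise it is *light*.

*Answering a query or finding that it is heavy.* By the promise, the jump passes row $3m$ and column $3m$. It is therefore heavy if $[i,3m)$ contains a barrier of $U$ or $[j,3m)$ contains a barrier of $V$.

Otherwise the source lies in both cores, and both cores extend beyond $3m$. By (F1), the same query in the cores has value at least $m-x\ge D$. We compute this value by Lemma 5 and let $t$ be its minimum with $4mq$.

If $i+t<b$ and $j+t+s<b'$, all lengths up to $t+1$ involve only characters of the cores. By (F1), $t$ is then the answer. If not, the length $\min(b-i,\,b'-j-s)\le t$ is feasible in the cores by (F1), and hence in $(U,V)$. So the jump reaches the end of a core. That end is at most $2m+4mq+x<\ell$, so it is the end of a barrier, and the jump is heavy.

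*Heavy jumps start on few diagonals.* Suppose two jumps cover the same barrier and start on diagonals $c,c'$ with
$$2x<c'-c\le P-2x.$$
Their paths are disjoint and lie within $P+1$ consecutive diagonals. Apply Lemma 2 to the barrier. No piece contains a break, since its offset is at most $P$. Every break of the barrier therefore starts at a single character or in the last $2P$ positions of a piece. So the barrier has at most
$$2P+2x+2P(2x+1)\le8xP$$
breaks, a contradiction.

Thus, among any $\lfloor P/2\rfloor$ consecutive diagonals, at most $2x+1$ carry the source of a jump that covers a given barrier. There are at most four barriers and fewer than $4m$ source diagonals. Hence heavy jumps start on $O(xm/P)$ diagonals, and they use $O(m/q^8)$ combinations of a diagonal $c$ and a shift $s$.

*Tabulating a diagonal.* The first time a query with a given $(c,s)$ is found to be heavy, we tabulate
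$$f(i)=\max\bigl(2m,\ i+\mathrm{Jump}(i,i+c,s)\bigr)\qquad(0\le i,\ i+c<2m).$$
This function answers every promised query with these $c$ and $s$. It is nondecreasing by (F3).

Consider a jump that ends beyond row $2m$. Its path enters that row at one of $2x+1$ vertices $y$, after some number $g\le x$ of moves, and it ends at $\mathrm{far}_{x-g}(y,c+s)$. Hence $f$ has $O(x^2)$ values. Binary search finds all steps of $f$ with $O(x^2\log m)$ direct computations, which take $O(q^5)$ time.

We store $f$, and the set of tabulated combinations $(c,s)$, in tries of degree $q$. The total time for the pair is $O(m/q^8)\cdot O(q^5)=O(m/q^3)$. ∎

### 4.4 Combining the Levels

Let $q_1=\lambda$ and $q_{t+1}=\lfloor q_t^{1.01}\rfloor$. No jump exceeds $|A|+x$, so we keep only the values with $4q_t^{100}\le|A|+x$. This gives $O(\log\log k)$ levels, and $\sum_t q_t^{-2}=O(\lambda^{-2})$.

A query first uses Lemma 4. If the result is below $L$, it is the answer. Otherwise the jump is at least $L=4q_1^{100}$, which is the promise of the first level. Likewise, level $q_t$ either returns the answer or shows that the jump is at least $4q_t^{101}\ge4q_{t+1}^{100}$, which is the promise of the next level. We obtain the following lemma.

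**Lemma 7.** *Let $A$ and $B$ be repetitive with total length $N\le k^2$. Any $r$ queries $\mathrm{Jump}(i,j,s)$ with $i\le|A|+k$ and $|i-j|\le k$ can be answered online in total time*
$$O(N+k^2/\lambda^2+r\log\log k).$$

## 5 The Algorithm

Now let $A$ and $B$ be arbitrary nonempty strings of total length $n\le k^2$. We may assume that their lengths differ by at most $k$, since otherwise the distance exceeds $k$.

Cut each string into *chunks* of length $2k$, and parse each chunk from left to right. The next phrase is the longest prefix of the rest of the chunk that also starts at an earlier position in this chunk or the previous one. If there is no such nonempty prefix, the phrase is a single character. This gives a local parse. It takes $O(n)$ time, using the longest previous factor arrays [9] of pairs of consecutive chunks.

Next choose rows $0=r_0<r_1<\dots<r_h=|A|$ greedily, counting the positions at which phrases of $A$ and of $B$ start. Each *strip* $[r_t,r_{t+1})$ contains at most $22k+2$ phrase starts of the two strings together, and each strip but the last contains more than $22k$.

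**Lemma 8.** *Let $t+1<h$. Any two paths of cost at most $k$ from row $r_t$ to row $r_{t+1}$ within the diagonals $-k,\dots,k$ share a vertex.*

*Proof.* Otherwise Lemma 2 cuts $A[r_t,r_{t+1})$ into at most $6k$ single characters and at most $2k+1$ pieces with offsets at most $2k$. A phrase that starts in a piece extends at least to the end of the piece or the end of its chunk. There are at most $k$ chunks, so the strip contains at most $9k+1\le10k$ phrase starts of $A$.

Both paths also cross the columns from $r_t+k$ to $r_{t+1}-k$. By the same argument, the strip contains at most $10k+2k$ phrase starts of $B$. The total is at most $22k$, a contradiction. ∎

The algorithm builds a shortest path by looking two strips ahead and committing to one. Iteration $t$ starts at a vertex $v_t=(r_t,j_t)$ with $|j_t-r_t|\le k$. It treats $v_t$ as the origin of the instance
$$A_t=A[r_t,r_{t+2}),\qquad B_t=B[j_t,r_{t+2}+2k),$$
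where $r_{h+1}=r_h$ and $B_t$ is truncated at the end of $B$. Up to row $r_{t+2}$, paths of cost at most $k$ from $v_t$ are the same in this instance as in the original one. Restricting the parses, and splitting the first $4k$ positions into single characters, makes $A_t$ and $B_t$ repetitive.

**Algorithm E** (*Bounded distance*). Given $A$, $B$, and $k$, return the distance if it is at most $k$, and reject otherwise.

- **E1.** [Initialize] Compute the parses and the strips, and prepare extension queries. Set $t\leftarrow0$ and $v_0\leftarrow(0,0)$.
- **E2.** [Choose the target] If $t+2<h$, the target is row $r_{t+2}$. Otherwise it is the vertex $(|A|,|B|)$. Let $k_t$ denote its distance from $v_t$.
- **E3.** [Try single waves] Compute waves of $v_t$ by (F2), stopping at the target or after wave $\lceil k/x\rceil$. If the target was reached, go to E5.
- **E4.** [Jump] Apply Lemma 7 to $A_t$ and $B_t$, and compute waves $e=x,2x,\dots$ by Lemma 1. Each time, also compute wave $e+1$ by (F2). When one of these two waves reaches the target, find $k_t$ by computing single waves from wave $e-x$. Reject as soon as $k_t$ is known to exceed $k$.
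- **E5.** [Done?] If the target is $(|A|,|B|)$, add $k_t$ to the cost of the committed path. Return the sum if it is at most $k$, and reject otherwise.
- **E6.** [Commit] Trace back a path $\pi_t$ of cost $k_t$ to the target. Commit its prefix up to its first vertex $v_{t+1}$ in row $r_{t+1}$. Reject if the committed path costs more than $k$, if it passes column $|B|$, or if $k_0+\dots+k_t>2k$. Otherwise increase $t$ and go to E2.

**Correctness.** Suppose the distance is at most $k$, and ignore the test on $k_0+\dots+k_t$ for the moment. We claim that the committed path is always a prefix of a shortest path $\pi$ from $(0,0)$ to $(|A|,|B|)$.

Assume this holds before an iteration with $t+2<h$. The committed path followed by $\pi_t$ costs no more than $\pi$, so both stay within the diagonals $-k,\dots,k$. By Lemma 8, $\pi_t$ and $\pi$ share a vertex $y$ in the rows from $r_{t+1}$ to $r_{t+2}$. Since $\pi_t$ is a shortest path to $y$, we can reroute $\pi$ along $\pi_t$ up to $y$. The new shortest path contains the newly committed edges, which proves the claim.

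At the end, one shortest path passes through all the vertices $v_t$. Each $k_t$ is at most the cost of this path from $v_t$ to the target of iteration $t$. Every edge is counted at most twice, so $\sum_t k_t\le2k$. Hence the algorithm never rejects, and it returns the distance.

Conversely, a returned value is at most $k$ and is the cost of a path from $(0,0)$ to $(|A|,|B|)$. So the algorithm rejects whenever the distance exceeds $k$.

**Running time.** Count a search abandoned in E4 as having $k_t=k$. The tests in E4 and E6 ensure that $\sum_t k_t=O(k)$ on every input. Step E1 takes $O(n)$ time, and step E3 takes
$$O\Bigl(h+\sum_t\min(k_t,k/x)^2\Bigr)=O(n+k^2/x)$$
time in total.

Step E4 runs only when $k_t>k/x$, which happens $O(x)$ times. The corresponding strings $A_t,B_t$ have total length $O(n+kx)$. By Lemma 1, iteration $t$ uses $O((k_t+x)^2/x)$ jumps, for a total of $O(k^2/x)$. Their sources belong to waves numbered at most $k$, so Lemma 7 applies. The final single waves take $O(kx)$ time per iteration. So does the traceback, which recomputes $O(k/x)$ jumps directly. The total time is therefore
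$$O\left(n+kx^2+x\cdot\frac{k^2}{\lambda^2}+\frac{k^2}{x}\log\log k\right).$$
The space is bounded by the time. Substituting $x=\Theta(\log k/\log\log k)$ gives the following theorem.

**Theorem 2.** *Given strings of total length $n$ and a threshold $k$ with $\sqrt n\le k\le2n$, we can compute their LCS distance, or report that it exceeds $k$, deterministically in time and space $O(n+k^2(\log\log k)^2/\log k)$.*

Finally, run Algorithm E with the thresholds $K,2K,4K,\dots$ until it returns a value, where $K=\lceil\sqrt{n\log n}/\log\log n\rceil$. The second term in Theorem 2 is $\Theta(n)$ for the first threshold and grows geometrically. The total time is thus dominated by the bound for the last threshold, which is either $K$ or less than twice the distance. Together with the reduction at the start of Section 2, this proves Theorem 1.

## 6 Remarks and Open Problems

The $k^2$ term in the Landau–Vishkin bound can be reduced by a factor of $\log k/(\log\log k)^2$. Two questions remain.

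- Masek and Paterson save two logarithmic factors, and their method is still faster than ours when $k$ is close to $n$. Can $O(n+k^2/\log^2k)$ be reached for all $k$, at least for constant alphabets? Each of our lookups advances one source, so a natural route is to advance many sources with one lookup.
- Our preprocessing spends $\Theta(n)$ time on parses and suffix arrays. For packed strings over an alphabet of size $\sigma$, can the term $n$ in Theorem 1 be replaced by $n/\log_\sigma n$?
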